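\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\title{Asymptotic spreading for Fisher-KPP systems with mutually dependent diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
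We study two Fisher-KPP species on the line, each diffusing at a rate which depends on the density of the other, from compactly supported initial data. When the motilities are monotone and one of them is nonincreasing, as for a prey and its predator, we determine both spreading speeds. When both are nondecreasing, we show that the speed may depend on the initial datum, by an arbitrarily large factor. Our main result concerns general motilities. Given a scalar autonomous differential equation of any order, we construct motilities, uniformly close to a constant, for which the velocity of the invasion front obeys this equation, up to a rescaling and an arbitrarily small error. These fronts attract open sets of compactly supported data. In particular, there are motilities for which an open set of such data has no spreading speed.
\end{abstract}

\section{Introduction}

This paper is about the speed of invasion of two species which act on each other only through their motilities. We consider the system
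\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\partial_t u = d_1(v)\,\partial_x^2 u+\alpha u(1-u),\vspace{3pt}\\
\partial_t v = d_2(u)\,\partial_x^2 v+\beta v(1-v),
\end{array}\right.\qquad t>0,\ x\in\R,
\end{equation}
where $\alpha,\beta>0$ and the functions $d_1,d_2$ are smooth and positive. If $u$ is a prey which flees from a predator $v$, and the predator lingers where preys abound, then $d_1$ is increasing and $d_2$ is decreasing. On its own, each species solves a Fisher-KPP equation and invades at a speed which does not depend on its compactly supported initial datum \cite{AW}.

Faye, Giletti and Holzer \cite{FGH} asked how interactions through motility affect this speed. They took $d_2$ constant and replaced $v$ by a traveling front, which leaves a scalar equation with a shifting diffusivity. For monotone $d_1$ they computed the speed of $u$, and found both locking and the nonlocal pulling of \cite{HS,GL}. Scalar shifting problems have since been studied in much greater generality; see \cite{LY} and the survey \cite{LWY}. Traveling waves for a system with one density-dependent diffusivity are constructed in \cite{GIM}. To our knowledge, spreading has remained open when the dependence goes both ways. System~\eqref{eq:main} then has no comparison principle, and neither species can be treated as a given environment.

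Two expectations guide the study of such systems: compactly supported data should have a spreading speed, and this speed should be that of a selected front. For pulled fronts, selection is proved under spectral assumptions in \cite{AS}; see \cite{AHS} for a review. For scalar monostable equations, the standard examples without a speed rely on a nonperiodic medium \cite{GGN} or on a prepared initial tail \cite{HN}. We will see that~\eqref{eq:main} can lose its speed with neither ingredient, although its kinetics consists of two uncoupled logistic equations.

Let
$$c_1(v):=2\sqrt{\alpha d_1(v)},\qquad c_2(u):=2\sqrt{\beta d_2(u)},$$
and label the species so that $\sigma:=c_2(0)\geq c_1(0)$. Monotone motilities fall into two cases:
\begin{equation}\tag{I}\label{caseI}
d_1,d_2\text{ are monotone and }\min\{c_1(1),c_2(1)\}\leq\sigma,
\end{equation}
\begin{equation}\tag{II}\label{caseII}
d_1,d_2\text{ are monotone and }\min\{c_1(1),c_2(1)\}>\sigma.
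\end{equation}
Case \eqref{caseI} holds whenever one of the two is nonincreasing. In case \eqref{caseII} each species stimulates the other. We also consider motilities which are not monotone.

We call $(u_0,v_0)$ \emph{admissible} if both components are smooth, nontrivial, compactly supported and take values in $[0,1]$. The solution then stays in $[0,1]^2$, and it is global and smooth by the Krylov-Safonov and Schauder estimates. We write $\cH^j$ for the space $H^j(\R)$ with the weight $1+e^x$, and give admissible data the topology of $\cH^1$.

\section{Main results}

For $w=u$ or $v$, the lower and upper speeds are
$$\underline c(w):=\sup\Big\{c>0\ \Big|\ \lim_{t\to\infty}\inf_{0\le x\le ct}w(t,x)=1\Big\},\qquad
\overline c(w):=\inf\Big\{c>0\ \Big|\ \lim_{t\to\infty}\sup_{x\ge ct}w(t,x)=0\Big\}.$$
When they coincide, their common value is the spreading speed of $w$.

\subsection{Case \eqref{caseI}}

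In this case the feedback on the faster species has no effect on the speeds.

\begin{thm}\label{thm:I}
Assume \eqref{caseI}, and let $a:=d_1(0)$ and $b:=d_1(1)$. For every admissible datum, $v$ spreads with speed $\sigma$ and $u$ spreads with speed
$$c_u^*=\begin{cases}\min\{\sigma,c_1(1)\}&\text{if }a\le b,\\ b\lambda+\alpha/\lambda&\text{if }a>b,\end{cases}
\qquad\text{where}\quad
\lambda:=\min\Big\{\sqrt{\frac\alpha b},\ \frac{\sigma}{2b}\Big(1-\sqrt{1-\frac ba}\Big)\Big\}.$$
\end{thm}

These are the formulas of \cite{FGH} with forcing speed $\sigma$. They therefore remain valid for the fully coupled prey-predator problem, whatever the strength of the coupling.

\subsection{Case \eqref{caseII}}

No such formula can cover the other monotone case.

\begin{thm}\label{thm:II}
Let $\alpha=\beta=1$ and $c>2$. There is a smooth nondecreasing function $d$ with $d(0)=1$ such that, for $d_1=d_2=d$,
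\begin{enumerate}[(i)]
\item every admissible datum with $u_0=v_0$ gives $\underline c(u)=\underline c(v)\geq c$;
\item there are admissible data for which both species spread with speed $2$.
\end{enumerate}
\end{thm}

In the data of (ii), the species $v$ has a head start. It then makes $u$ so mobile that $u$ is spread thin near the front, and never becomes dense enough there to stimulate $v$.

\subsection{General motilities}

Our main theorem says that, without monotony, the velocity of the front can follow essentially any finite-dimensional law. Below, $d_1$ and $d_2$ are extended by constants outside $[0,1]$.

\begin{thm}\label{thm:univ}
Let $\alpha=\beta=1$, let $n,r\ge1$ and $\delta>0$, let $B\subset\R^n$ be an open ball, and let $F\in C^\infty(\R^n)$. There exist
\begin{itemize}
\item smooth motilities $d_1,d_2$, constant near $0$ and near $1$, with $\|d_i-1\|_\infty<\delta$,
\item a function $\widetilde F$ with $\|\widetilde F-F\|_{C^r(\overline B)}<\delta$, and constants $c_0>\sigma$ and $\eta,\omega>0$,
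\item profiles $\bW(z,\cdot)$ tending to $(1,1)$ at $-\infty$ and to $(0,0)$ at $+\infty$, uniformly in $z\in\overline B$,
\end{itemize}
with the following properties.
\begin{enumerate}[(i)]
\item Suppose that $z=(s,s',\dots,s^{(n-1)})$ stays in $B$ and that
\begin{equation}\label{eq:law}
s^{(n)}=\widetilde F(s,s',\dots,s^{(n-1)}),\qquad \dot X(t)=c_0+\eta\,s(\omega t).
\end{equation}
Then $\bW(z(\omega t),x-X(t))$ solves \eqref{eq:main}.
\item Let $O\subset B$ be nonempty, open and forward invariant for the first equation in \eqref{eq:law}. For each datum in a nonempty open set of admissible data, there is a solution of \eqref{eq:law} with $z(\cdot)\in O$ such that
$$\lim_{t\to\infty}\ \sup_{x\geq0}\big|(u,v)(t,x)-\bW(z(\omega t),x-X(t))\big|=0 .$$
\end{enumerate}
If $F$ depends smoothly on a parameter $\mu$ in a compact ball, these objects can be chosen for each $\mu$ so that $\widetilde F-F$ is smaller than $\delta$ in $C^r$, jointly in $(z,\mu)$.
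\end{thm}

The velocity can thus have any number of stable values, oscillate periodically, or be chaotic. It can also fail to have a time average.

\begin{thm}\label{thm:nospeed}
Let $\alpha=\beta=1$ and $\delta>0$. There are smooth motilities with $\|d_i-1\|_\infty<\delta$, and a nonempty open set of admissible data, for which
$$\underline c(u)=\underline c(v)<\overline c(u)=\overline c(v).$$
\end{thm}

\begin{rmk}
The variations of the speed in Theorems~\ref{thm:univ} and~\ref{thm:nospeed} are small. Theorem~\ref{thm:nospeed} requires the tuning of two parameters, so we claim openness in the data only. We do not know whether the speed can fail to exist in case \eqref{caseII}.
\end{rmk}

Let us describe the mechanism. We take $d_i=1+O(\eps^2)$ so that there is a pushed front with speed $2$, whose leading edge is nearly critical over a distance of order $1/\eps$. Small displacements $P$ and $Q$ of the level sets of $u$ and $v$ then diffuse slowly and almost independently. Next we add ripples of height $O(\eps)$ and very high frequency to $d_1$ and $d_2$. Each species imprints ripples on the other one, and the two sets of ripples interfere according to the mismatch $Q-P$. After averaging, one finds in slow variables $(\tau,\xi)$ that
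\begin{equation}\label{eq:formal}
\partial_\tau P=P''+b_1(\xi)P'+g(\xi,Q-P),\qquad \partial_\tau Q=Q''+b_2(\xi)Q'-g(\xi,Q-P).
\end{equation}
The drifts $b_i$ and any finite Taylor expansion of $g(\xi,\cdot)$ are at our disposal. We use them to create a long Jordan block and to prescribe the nonlinear terms on its center manifold.

Placing eigenvalues and then realizing jets on a center manifold is a strategy due to Fiedler and Pol\'a\v{c}ik \cite{FP,Pol}, who used it for heterogeneous equations on bounded domains. Complicated front motions were obtained for systems with coupled kinetics by Vakulenko and Volpert \cite{VV}, and through nilpotent singularities for bistable fronts with three or more components in \cite{CHIR,CHR}. Here the medium is homogeneous, the kinetics is fixed, and the only free data are two functions of one variable. The passage to \eqref{eq:formal} supplies the missing freedom.

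\paragraph{Outline of the paper.} Section~\ref{sec:gen} collects bounds for one species with an arbitrary diffusivity. Theorems~\ref{thm:I} and~\ref{thm:II} are proved with barriers in Sections~\ref{sec:I} and~\ref{sec:II}. Section~\ref{sec:univ}, which uses only Section~\ref{sec:gen}, contains the proofs of Theorems~\ref{thm:univ} and~\ref{thm:nospeed}.

\section{General bounds for one species}\label{sec:gen}

Each component of \eqref{eq:main} solves an equation of the form
\begin{equation}\label{eq:kpp}
\partial_t w=\chi(t,x)\partial_x^2w+\alpha w(1-w),\qquad 0<d_-\le\chi\le d_+ ,
\end{equation}
to which the comparison principle applies once $\chi$ is regarded as given. Let $\psi(x):=\cos^2(x/L)$ for $|x|\le\pi L/2$ and $\psi:=0$ elsewhere.

\begin{lem}\label{lem:bump}
Let $s\in\R$ and $\nu\in(0,1)$. As long as they stay below $\nu$, positive multiples of the following functions are sub-solutions of \eqref{eq:kpp}:
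\begin{enumerate}[(a)]
\item $e^{\mu t}\psi(x-st)$, if $\mu\le\alpha(1-\nu)-2d_+/L^2-s^2/(2d_-)$;
\item $e^{\mu t}e^{-s(x-st)/(2a)}\psi(x-st)$, if $\mu\le\alpha(1-\nu)-4a/L^2-s^2/(4a)$ and, on its support, $|\chi-a|$ is small enough in terms of $a>0$, $s$ and $L$.
\end{enumerate}
\end{lem}

\begin{proof}
On the support of $\psi$ we have $\psi''=2L^{-2}(1-2\psi)$ and $|s\psi'|\le 2d_-L^{-2}(1-\psi)+s^2\psi/(2d_-)$. This gives (a). The function $\varphi=e^{-sx/(2a)}\psi$ satisfies
$$a\varphi''+s\varphi'+\Big(\frac{s^2}{4a}+\frac{4a}{L^2}\Big)\varphi=\frac{2a}{L^2}e^{-sx/(2a)}$$
there. The right-hand side absorbs $(\chi-a)\varphi''$, which gives (b).
\end{proof}

\begin{lem}\label{lem:gen}
Let $w$ solve \eqref{eq:kpp} with a nontrivial compactly supported datum $0\le w_0\le1$.
\begin{enumerate}[(i)]
\item If $c>2\sqrt{\alpha a}$ and $\limsup_{t\to\infty}\sup_{x\ge ct}\chi\le a$, then $\overline c(w)\le c$. In particular $\overline c(w)\le2\sqrt{\alpha d_+}$.
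\item If $c>0$ and $\liminf_{t\to\infty}w(t,ct)>0$, then $\underline c(w)\ge c$.
\item There are $\kappa,\varrho_0>0$, depending only on $\alpha$ and $d_\pm$, such that if $\varrho\ge\varrho_0$ and $w_0\ge1-\delta\ge\frac12$ on $[-2\varrho,2\varrho]$, then
$$1-w(t,x)\le\big(\delta+2e^{-\kappa\varrho}\cosh\kappa x\big)e^{-\kappa^2t}\qquad\text{for }|x|\le\varrho+\kappa t .$$
\end{enumerate}
\end{lem}

\begin{proof}
Comparison with $Ce^{-\lambda x+(d_+\lambda^2+\alpha)t}$ shows that $w(t,\cdot)$ decays faster than any exponential. Then (i) follows from the super-solution $\min\{1,Ce^{-\sqrt{\alpha/a}\,(x-ct)}\}$, $C\ge1$, valid for large times.

For (iii), Lemma~\ref{lem:bump}(a) with $\mu=0$, $\nu=\frac12$ and $s=\pm\kappa$ small gives $w\ge\frac12$ on $|x|=\varrho+\kappa t$, hence also in between. There $1-w$ is a sub-solution of $\partial_tz=\chi\partial_x^2z-\frac\alpha2z$. The stated bound is a super-solution if $\kappa^2(1+d_+)\le\alpha/2$, and it exceeds $1$ on the lateral boundary.

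In (ii) we find in the same way that $w\ge\nu>0$ for $-\kappa t\le x\le ct$ and large $t$. On a square of side $2\varrho$ in this region, compare $1-w$ with a translate of $e^{-\alpha\nu t}+\cosh(\kappa'x)/\cosh(\kappa'\varrho)$, where $d_+\kappa'^2=\alpha\nu$. Then let $\varrho\to\infty$.
\end{proof}

\section{Barriers in case \eqref{caseI} and proof of Theorem~\ref{thm:I}}\label{sec:I}

In case \eqref{caseI}, one of the functions $c_1,c_2$ is at most $\sigma$ on $[0,1]$. By Lemma~\ref{lem:gen}(i), Theorem~\ref{thm:I} is contained in the next statement.

\begin{prop}\label{prop:I}
Let $d_1,d_2$ be monotone. If a solution with admissible datum satisfies $\min\{\overline c(u),\overline c(v)\}\le\sigma$, then $v$ spreads with speed $\sigma$ and $u$ with speed $c_u^*$.
\end{prop}

\begin{proof}
For $c>\sigma$, one species tends to $0$ on $\{x\ge ct\}$, and Lemma~\ref{lem:gen}(i) applies to the other. So both upper speeds are at most $\sigma$. Below $\eps$ is small, and we use Lemma~\ref{lem:bump} with $\nu=L^{-2}=\eps$. Its sub-solutions have the same width and are comparable, so passing from one to another costs only a constant factor.

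\emph{Speed of $v$.} Starting at a fixed large time, follow the line $x=(\sigma+\eps)t$ up to time $T$ with a sub-solution of type (b). As $\sigma=c_2(0)$, its final height is $e^{-O(\eps)T}$. A standing sub-solution of type (a) then reaches the height $\nu$ within a time $O(\eps)T$, and keeps it. This holds for all large $T$, so $\underline c(v)\ge\sigma-O(\eps)$ by Lemma~\ref{lem:gen}(ii). Thus $v$ spreads with speed $\sigma$, and $d_1(v)\to b$ on $\{0\le x\le ct\}$ for $c<\sigma$.

\emph{Lower bound for $u$.} Sub-solutions of type (b) now give $\underline c(u)\ge\min\{\sigma,c_1(1)\}$. Together with Lemma~\ref{lem:gen}(i), this settles the case $a\le b$. Let $a>b$. The second number in the definition of $\lambda$ is the smaller root of $\sigma\lambda-b\lambda^2=\sigma^2/(4a)$. Hence
\begin{equation}\label{eq:lambda}
\lambda\le\frac\sigma{2a},\qquad\lambda(\sigma-c_u^*)\le\frac{\sigma^2}{4a}-\alpha,
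\end{equation}
with equality on the right if $\lambda<\sqrt{\alpha/b}$. We may assume this, since otherwise $c_u^*=c_1(1)$. Then $s:=2b\lambda<c_u^*\le\sigma$. Follow $x=(\sigma+\eps)t$ up to time $T$, which leaves a height $e^{-[\lambda(\sigma-c_u^*)+O(\eps)]T}$. Stand still for a time $O(\eps)T$, until the support lies in $\{x\le(\sigma-\eps)t\}$. Then move with speed $s$ and growth rate $\alpha-b\lambda^2-O(\eps)=\lambda(c_u^*-s)-O(\eps)$. The height $\nu$ is recovered after a further time $[(\sigma-c_u^*)/(c_u^*-s)+O(\eps)]T$. The mean speed of the whole path is $c_u^*+O(\eps)$, so $\underline c(u)\ge c_u^*$.

\emph{Upper bound for $u$.} We may assume $c_u^*<\sigma$, and we use the super-solution of \cite{FGH}. Let $c_u^*<c<\sigma'<\sigma$, and define $\lambda'$ like $\lambda$, with $\sigma'$ in place of $\sigma$. If $\sigma'$ is close to $\sigma$, then $c\lambda'>b\lambda'^2+\alpha$. By \eqref{eq:lambda} for $\sigma'$, and because $d_1\le a$, the function
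$$\min\Big\{1,\ Ce^{-\lambda'(x-ct)},\ Ce^{-\lambda'(\sigma'-c)t-\frac{\sigma'}{2a}(x-\sigma't)}\Big\},\qquad C\ge1,$$
is a super-solution for large times. Hence $\overline c(u)\le c$.
\end{proof}

\section{Barriers in case \eqref{caseII} and proof of Theorem~\ref{thm:II}}\label{sec:II}

From now on $\alpha=\beta=1$ and $f(w):=w(1-w)$. Let $\Phi$ solve $\Phi''+2\Phi'+f(\Phi)=0$ on $[0,\infty)$ with $\Phi(0)=\frac12$ and $\Phi'(0)=0$. The ratio $q=-\Phi'/\Phi$ solves $q'=(q-1)^2-\Phi$, so it enters $(0,1)$, stays there and tends to $1$. Writing $\Phi'=-\Lambda(\Phi)$, we have $\Lambda'=2-f/\Lambda$. Fix $\theta_*\in(0,\frac14)$ such that $\Lambda(w)\ge0.9\,w$ for $w\le\theta_*$.

For large numbers $A<A'$, we put $\theta:=\theta_*/A$ and take $d$ smooth and nondecreasing with
$$d=1\text{ on }[0,\theta],\qquad d=A\text{ on }[\theta e^{1/(2A)},\theta_*/2],\qquad d=A'\text{ on }[\theta_*,1].$$

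\subsection{Fast invasion}

If $u_0=v_0$, then $u=v$ solves the scalar equation $\partial_tu=d(u)\partial_x^2u+f(u)$. Let $\varphi$ be a positive arch, of height $1$, of a solution of $A\varphi''+c\varphi'+\varphi/2=0$, and let $W:=2\theta+\theta_*\varphi/4$ on this arch. At its right end, $|W'|$ is of order $\theta_*A^{-1/2}=\theta A^{1/2}$, which exceeds $2c\theta$ for large $A$. Continue $W$ to the right by solving $W''+cW'=0$. This continuation is convex and reaches $0$. Continue $W$ linearly to the left until it vanishes.

Then $W(x-ct)$ is a compactly supported sub-solution, whatever the value of $A'$. Since $u\to1$ locally uniformly, it eventually lies above $W$. Lemma~\ref{lem:gen}(ii) gives (i).

\subsection{Slow invasion}

Fix a smooth nonincreasing function $v_*$, equal to $1$ on $(-\infty,0]$ and to $0$ near $+\infty$, with $v_*'\le-v_*$ where $v_*\le\frac12$. Let $v_0(x):=v_*(|x|-2\varrho)$, and let $u_0$ be even and supported in $[-1,1]$. Then $v$ is even and $\partial_xv<0$ for $t,x>0$. Define $\zeta(t)>0$ by $v(t,\zeta(t))=\theta$.

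Let $S:=C_1\theta^{-1/2}$, where $C_1$ is fixed below and depends only on $v_*$. Define $\varphi$ by
$$\underline d(y)\varphi''+S\varphi'+\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=\tfrac12,$$
where $\underline d$ equals $1$ on $[0,1/A)$, $A$ on $[1/A,2\log A)$ and $A'$ beyond. As long as $\varphi'\ge0$, the function $\varphi$ is concave and $\frac12-\varphi'(y)\le\int_0^y(S+1+y')/\underline d(y')\,dy'$. We choose the constants in the following order.
\begin{itemize}
\item $A$ is so large that this integral is at most $\frac18$ at $y=2\log A$.
\item $Y>\max\{\Phi^{-1}(\theta),2S+1,\log(1/\theta)\}$, $\delta:=1/(2+Y)$ and $Y_1:=4/[\delta(\theta-2\theta^2)]$.
\item $A'$ is so large that $\varphi'\ge\frac14$ on $[0,Y_1]$.
\item $\varrho$ is so large that $v>\frac12$ for $|x|\le Y+Y_1+1$ and all $t\ge0$, by Lemma~\ref{lem:gen}(iii).
\end{itemize}

\begin{lem}\label{lem:slow}
For all $t\ge0$,
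\begin{equation}\label{eq:boot}
\sup_{x\ge\zeta(t)-Y}u(t,x)<\theta,\qquad v(t,\zeta(t)-Y)>\tfrac12,\qquad|\dot\zeta(t)|<2S .
\end{equation}
\end{lem}

\begin{proof}
These inequalities hold at $t=0$, the last one by the estimate of $\dot\zeta$ below. We assume them on $[0,T)$ and prove them at time $T$. Note that $d(u)=1$ for $x\ge\zeta-Y$.

In the region $\{x>0,\ v<\frac12\}$, the function $J:=\partial_xv+\Lambda(v)$ satisfies
$$\partial_tJ-\partial_x^2J=\big[f'(v)+\Lambda''(v)(\Lambda(v)-\partial_xv)\big]J .$$
Where $J>0$ we have $0\le\Lambda-\partial_xv\le2\Lambda$, and $\Lambda\Lambda''=f\Lambda'/\Lambda-f'$ is bounded above. The maximum principle gives $J\le0$. This implies the second inequality in \eqref{eq:boot}. It also gives $|\partial_xv|\ge0.9\,v$ where $v\le\theta_*$, and thus $d(v(t,\zeta-y))\ge\underline d(y)$ for $0\le y\le Y_1$.

As $Y>2S+1$, the function $v$ solves $\partial_tv=\partial_x^2v+f(v)$ on $[(t-1)_+,t]\times[\zeta(t)-1,\zeta(t)+2]$. So its $C^4$ norm on $[\zeta(t),\zeta(t)+1]$ is bounded in terms of $v_*$ alone. There $0\le v\le\theta$, and interpolation gives $|\partial_x^2v|\le C\theta^{1/2}$. Hence $|\dot\zeta|=|\partial_tv/\partial_xv|\le C_1\theta^{-1/2}=S$, which fixes $C_1$.

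Finally let
$$\overline u:=\begin{cases}\delta(v-2v^2),&x\ge\zeta,\\ \min\{1,\ \delta(\theta-2\theta^2)\varphi(\zeta-x)\},&\zeta-Y_1\le x\le\zeta,\\ 1,&x\le\zeta-Y_1.\end{cases}$$
For $x>\zeta$ we have $d(v)=1$ and $\partial_t\overline u-\partial_x^2\overline u-\overline u=\delta(4|\partial_xv|^2-3v^2+4v^3)\ge0$. For $x<\zeta$ we have $\dot\zeta\varphi'-d(v)\varphi''-\varphi\ge0$. The corner at $\zeta$ is concave, because $-\partial_x\overline u/\overline u\geq\frac12$ on its right. So $\overline u$ is a super-solution, and $u\le\overline u\le\theta/2$ for $x\ge\zeta-Y$.
\end{proof}

Since $e^{-Y}<\theta$, the function $e^{x-2t}v$ attains its spatial maximum in $\{x>\zeta-Y\}$. There it is a sub-solution of the heat equation. It is therefore bounded, so $\overline c(v)\le2=\sigma$. Proposition~\ref{prop:I} gives (ii), and Theorem~\ref{thm:II} is proved.

\section{Modulated fronts and proofs of Theorems~\ref{thm:univ} and~\ref{thm:nospeed}}\label{sec:univ}

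Fix integers $N,R\ge1$. Let $\cR$ be the algebra of real polynomials in $y=(y_0,\dots,y_{N-1})$ modulo terms of degree larger than $R$. We denote by $\cR_j$ its part of degree $j$, and by $\fm$ the elements without constant term. Smooth functions act on $\cR$ by Taylor expansion at the constant term. For $G\in\fm$, the derivation
$$D_G:=y_1\partial_{y_0}+\dots+y_{N-1}\partial_{y_{N-2}}+G\,\partial_{y_{N-1}}$$
is the time derivative along $y_0^{(N)}=G(y)$. The derivation $D:=D_0$ is nilpotent and preserves each $\cR_j$. We first show that every small $G$ occurs as the Taylor expansion of the law of motion of a front.

\subsection{A long Jordan block}

The linear part of \eqref{eq:formal} is
$$\cL(P,Q):=\big(P''+b_1P'+k(Q-P),\ \ Q''+b_2Q'+k(P-Q)\big).$$
We let it act on $L^2(\R,\rho_1d\xi)\times L^2(\R,\rho_2d\xi)$, where $\rho_i:=\exp\int_0^\xi b_i$, and we write $\one:=(1,1)$.

\begin{lem}\label{lem:jordan}
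There are smooth functions $b_1,b_2,k$, an open interval $I_0\subset(2,3)$ and $\gamma_0\in(0,\frac14)$ such that:
\begin{enumerate}[(a)]
\item $b_i=2$ for $\xi\le1$, $b_i=-2$ for $\xi\ge4$, and $k$ is supported in $(2,3)$;
\item on $I_0$ we have $b_1=0$ and $b_2=2$, and $k$ is a positive multiple of Euler's function $\Gamma$;
\item zero is an eigenvalue of $\cL$ with eigenvector $\one$ and a single Jordan block, of length $N+1$, and the rest of the spectrum lies in $\{\Re\lambda<-\gamma_0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $b_0,b_1$ as in (a), with $b_0=2$ and $b_1=0$ on $[2,3]$, and let $\rho_0:=\exp\int_0^\xi b_0$. Take disjoint compact intervals $I_1<\dots<I_N$ in $(2,3)$. Let $\chi$ be smooth and equal to $1$ except in the $N-1$ gaps between them. In each gap, $\chi$ decreases to $\frac12$, stays constant around the midpoint, and increases back to $1$. For a large integer $m$ we define $b_2$ by $\rho_2=\rho_0\chi^m$.

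The midpoints cut $\R$ into intervals $J_j\supset I_j$. Fix $\xi_j\in I_j$. For $\xi\in J_j$, the integral of $\rho_2$ over the part of $J_j$ beyond $\xi$, as seen from $\xi_j$, is at most $C\rho_2(\xi)$ with $C$ independent of $m$. Hardy's inequality gives
$$\int_{J_j}|Q-Q(\xi_j)|^2\rho_2\le4C^2\int_{J_j}|Q'|^2\rho_2 .$$
The same holds for $\rho_1$ on $\R$. Smoothed indicator functions of the $J_j$ have Dirichlet energy $O(2^{-m})$. By the min-max principle, the self-adjoint operator obtained for $k=0$ has $N+1$ eigenvalues of size $O(2^{-m})$, and the rest of its spectrum lies below $-2\gamma_0$, uniformly in $m$. Its slow eigenspace is at distance $o(1)$ from the pairs in which $P$ is constant and $Q$ equals a constant $Q_j$ on each $J_j$.

The functions $\rho_0$ and $\rho_1$ are linearly independent on every subinterval of $(2,3)$. So we can choose a smooth function $k_p$, affine in $p\in\R^N$, supported in $\bigcup I_j$ and equal to $\Gamma$ on a fixed small interval $I_0\subset I_1$, such that
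$$\int_{I_j}k_p\rho_0=j\lim_{m\to\infty}\int_{J_j}\rho_2,\qquad\int_{I_j}k_p\rho_1=p_j\int_\R\rho_1 .$$
Take $k=k_p/m$. This is a bounded perturbation of norm $O(1/m)$. By first-order perturbation theory, the restriction of $m\cL$ to its slow spectral subspace converges, in suitable bases and locally uniformly in $p$, to the matrix of the system
$$\dot P=\sum_jp_j(Q_j-P),\qquad\dot Q_j=j(P-Q_j).$$
This matrix has rank $N$. Its characteristic polynomial is $\lambda$ times
$$\prod_j(\lambda+j)\Big(1+\sum_j\frac{p_j}{\lambda+j}\Big),$$
which defines an affine bijection from $\R^N$ onto the monic polynomials of degree $N$. The factor $\lambda$ is also present for finite $m$, since $\cL\one=0$. By Brouwer's theorem, for large $m$ there is a bounded $p$ for which the characteristic polynomial is $\lambda^{N+1}$. The rank is still $N$, which proves (c).
\end{proof}

\subsection{A spanning property}

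Choose a Jordan chain $\cL\bP_0=-\one$, $\cL\bP_{i+1}=\bP_i$. Then $\bP_*=(P_*,Q_*):=\sum_{i<N}y_i\bP_i$ solves
\begin{equation}\label{eq:chain}
D\bP_*-y_0\one=\cL\bP_* .
\end{equation}
Put $w_*:=Q_*-P_*=\sum_iy_iw_i(\xi)$.

\begin{lem}\label{lem:span}
For $0\le j\le R$ there is a finite-dimensional space $\Pi_j\subset C_c^\infty(I_0)$ such that the map
$$(\bP,\pi)\mapsto(D-\cL)\bP-\pi\,w_*^j\,(1,-1),\qquad\pi\in\Pi_j,$$
acting on $\cR_j$-valued functions $\bP$, is onto.
\end{lem}

\begin{proof}
The operator $D-\cL$ is Fredholm. An element of its cokernel is a decaying pair of $\cR_j^*$-valued densities with
\begin{equation}\label{eq:adj}
D^TZ_1=Z_1''-(b_1Z_1)'-k(Z_1-Z_2),\qquad D^TZ_2=Z_2''-(b_2Z_2)'+k(Z_1-Z_2).
\end{equation}
It suffices to show that $\langle Z_2-Z_1,w_*^j\rangle=0$ on $I_0$ forces $Z_1=Z_2=0$. We use a Lie bracket argument of the kind familiar in control theory.

\emph{First-order form.} On $I_0$, put $w=Q-P$, $s=P+Q$ and $\Xi=(w,\ w'+\frac12w,\ s,\ s'+w)$. The equation $\lambda\bP=\cL\bP$ becomes $\Xi'=(\mathsf X(\lambda)+k\mathsf Y)\Xi$, with
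$$\mathsf X(\lambda)=\begin{pmatrix}-\frac12&1&0&0\\ \lambda+\frac54&-\frac12&0&-1\\-1&0&0&1\\1&0&\lambda&-1\end{pmatrix},\qquad\mathsf Y=2E_{21},$$
where the $E_{il}$ are the elementary matrices. Add a variable $y_{-1}$ with $Dy_{-1}=y_0$. By \eqref{eq:chain}, the pair $\bP_*-y_{-1}\one$ gives a solution $\Xi$ of this system with $\lambda$ replaced by $D$, and $\Xi_1=w_*$. Through Lagrange's identity, \eqref{eq:adj} gives an $(\cR_j^*)^4$-valued solution $\Xi^*$ of the adjoint system, with $\Xi_2^*=(Z_2-Z_1)/2$. A matrix $\mathsf A(\lambda)$ with polynomial entries acts on such pairs as the linear vector field $(\mathsf A(D)\Xi,-\mathsf A(D)^T\Xi^*)$.

\emph{Invariance of the relations.} Let $\mathcal I$ be the ideal of polynomials which vanish along the analytic curve $(\Xi,\Xi^*)|_{I_0}$. If $\mathcal P\in\mathcal I$, then $\mathsf X\mathcal P+k\,\mathsf Y\mathcal P=0$ along the curve. Suppose that $\mathsf Y\mathcal P\notin\mathcal I$. Then $k$ belongs to the field generated by the coordinates of the curve. This field is then closed under differentiation and has finite transcendence degree, so $\Gamma$ solves an algebraic differential equation. This contradicts H\"older's theorem \cite{Hol}. Hence $\mathcal I$ is invariant under $\mathsf X$ and $\mathsf Y$, under the real Lie algebra which they generate, and under its exponentials.

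This Lie algebra contains $\mathsf H:=[\mathsf X,E_{21}]=E_{11}-E_{22}$. It contains the components of $\mathsf X$ in the eigenspaces of $\mathrm{ad}\,\mathsf H$, among them $E_{12}$ and $(\lambda+\frac54)E_{21}$. Further brackets give $\lambda^i\mathsf H$ for all $i$. Apply their exponentials to the relation $\langle\Xi_2^*,\Xi_1^j\rangle=0$. For $a(\lambda)=\exp\sum_{i\ge1}t_i\lambda^i$, a finite sum, we get
\begin{equation}\label{eq:orbit}
\big\langle Z_2-Z_1,\ a(D)\big[(a(D)w_*)^j\big]\big\rangle=0\quad\text{on }I_0 .
\end{equation}

\emph{Symmetric functions.} For $j\ge1$, let $\Theta$ be the linear map sending $\lambda_1^{i_1}\cdots\lambda_j^{i_j}$ to $y_{i_1}\cdots y_{i_j}$, where $y_i=0$ for $i\ge N$. It maps the symmetric polynomials onto $\cR_j$. With $p_i=\sum_l\lambda_l^i$, it turns multiplication by $p_1$ into $D$. Writing $\hat w(\lambda)=\sum_iw_i\lambda^i$, the second factor in \eqref{eq:orbit} is
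$$\Theta\Big(\prod_l\hat w(\lambda_l)\,\exp\sum_it_i(p_i+p_1^i)\Big).$$
The polynomials $p_i+p_1^i$ generate all symmetric polynomials, and $\prod_l\hat w(\lambda_l)$ is an invertible power series wherever $w_0\neq0$. Differentiating in the $t_i$, we get $Z_1=Z_2$ at such points. If $w_0$ vanished on $I_0$, the common value $P_0$ of the two components of $\bP_0$ would satisfy $P_0''=P_0''+2P_0'=-1$ there, which is impossible. By analyticity, $Z_1=Z_2$ on $I_0$. For $j=0$ this is the assumption.

\emph{Conclusion.} Suppose that $(Z_1,Z_2)\ne0$. Apply the highest power of $D^T$ which does not annihilate it, and take a nonzero component. We obtain a scalar decaying solution of \eqref{eq:adj} with zero left-hand sides and with $Z_1=Z_2=:Z$ on $I_0$. Subtracting the two equations gives $Z'=0$ on $I_0$. The flux $\sum_i(Z_i'-b_iZ_i)$ is constant on $\R$, hence zero, and it equals $-2Z$ on $I_0$. So the solution vanishes on $I_0$ and therefore on $\R$, a contradiction.
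\end{proof}

\subsection{Construction of the motilities}

\begin{prop}\label{prop:jets}
For each $\delta>0$ there are $\eps,K>0$ and motilities $d_1,d_2$, depending smoothly on $G$ near $0$ in $\fm$, with the following properties.
\begin{enumerate}[(a)]
\item $\|d_i-1\|_\infty<\delta$. Both $d_i$ equal a constant $a_+<1$ near $0$ and a constant $a_-$ near $1$, independently of $G$.
\item The system
\begin{equation}\label{eq:jet}
\begin{aligned}
\eps^2D_Gu&=d_1(v)\partial_x^2u+(2+\eps y_0/K)\partial_xu+f(u),\\
\eps^2D_Gv&=d_2(u)\partial_x^2v+(2+\eps y_0/K)\partial_xv+f(v)
\end{aligned}
\end{equation}
has a solution $\bW_G:\R\to\cR^2$, smooth in $G$. Its constant term $\bU_G$ is a decreasing front from $(1,1)$ to $(0,0)$ with speed $2$. The other coefficients, and $\bU_G'$, belong to every $\cH^j$.
\item For $G=0$, the linearization $\mathbf L$ at $\bU_0$ has in $\cH^0$ a zero eigenvalue of algebraic multiplicity $N+1$. The generalized kernel is spanned by $\bU_0'$ and the coefficients of degree one of $\bW_0$. The rest of the spectrum has real parts bounded above by a negative number.
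\end{enumerate}
\end{prop}

\begin{proof}
We use the variable $\xi=\eps x$, and primes denote $\xi$-derivatives in this proof. We let $\eps\to0$, choosing first $\theta=\theta(\eps)$ small enough and then $K=K(\eps)$ large enough.

\emph{Step 1: reference profiles.} Let
$$E(\xi):=e^{-\xi/\eps}\rho_1(\xi)^{1/2},\qquad a_\pm:=\frac{1\pm2\eps}{(1\pm\eps)^2}=1-\eps^2+O(\eps^3),$$
and consider the equation
\begin{equation}\label{eq:base}
\eps^2a_1U''+2\eps U'+f(U)=0 .
\end{equation}
For $a_1=a_-$, it has a Fisher-KPP front, which decays at the weak rate $(1-\eps)/\eps$. For $a_1=a_+$, it has a positive solution near $+\infty$ which decays at the strong rate $(1+\eps)/\eps$. These are the rates of $E$ for $\xi\le1$ and $\xi\ge4$. Translate the two solutions so that they equal $\theta E$ at $\xi=0$ and $\xi=5$ respectively.

Let $U$ equal the first solution for $\xi\le\frac12$, the second for $\xi\ge\frac92$, and $\theta E$ on $[1,4]$, with a fixed partition of unity in between. As $\theta\to0$, $U/\theta\to E$ smoothly on compact sets. So $U$ is decreasing and \eqref{eq:base} defines a smooth function $a_1(\xi)$, equal to $a_-$ for $\xi\le\frac12$ and to $a_+$ for $\xi\ge\frac92$. A computation with $E$ gives, on $[-1,6]$ and with any fixed number of derivatives,
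\begin{equation}\label{eq:ah}
a_1=1+O(\eps^2),\qquad h_1:=\eps U''/U'=-1+\tfrac12\eps b_1+O(\eps^2).
\end{equation}
Define $V,a_2,h_2$ in the same way from $b_2$.

\emph{Step 2: ripples and averaging.} For $0\le j\le R$, choose a trigonometric polynomial $T_j$ of zero mean with $T_j(w)=w^j+O(w^{R+2})$, and let $J$ bound their degrees. For $\pi=(\pi_j)\in\prod_j\Pi_j$ put
$$g(\xi,w):=k(\xi)T_1(w)+\sum_{j=0}^R\pi_j(\xi)T_j(w).$$
Let $M_1(\xi,\vartheta)$ be the primitive of $g(\xi,\cdot)$ with zero mean. Let $M_2(\xi,\vartheta):=2\chi_0(\xi)\sum_{i=1}^J\cos i\vartheta$, where $\chi_0\in C_c^\infty(1,4)$ equals $1$ on $[2,3]$. With brackets denoting the mean in $\vartheta$,
\begin{equation}\label{eq:mean}
\big\langle\partial_\vartheta M_1(\xi,\vartheta+Q)M_2(\xi,\vartheta+P)\big\rangle=-\big\langle\partial_\vartheta M_2(\xi,\vartheta+P)M_1(\xi,\vartheta+Q)\big\rangle=g(\xi,Q-P).
\end{equation}
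Both $U$ and $V$ map $\R$ diffeomorphically onto $(0,1)$. We define the motilities by
$$\frac1{d_1(V(q))}:=\frac1{a_1(q)}\Big(1+\eps\frac{\partial_\vartheta M_1(q,Kq)}{h_1(q)}\Big),\qquad
\frac1{d_2(U(p))}:=\frac1{a_2(p)}\Big(1+\eps\frac{\partial_\vartheta M_2(p,Kp)}{h_2(p)}\Big),$$
the inner quotients being zero outside $(1,4)$. Then $d_i=1+O(\eps)$ and (a) holds.

On $[0,5]$ we write $u=U(p)$ and $v=V(q)$, with $p=\xi+P/K$ and $q=\xi+Q/K$. With $m_1=1/d_1(v)$, the first equation of \eqref{eq:jet} is exactly
\begin{equation}\label{eq:exact}
P''=m_1(D_GP-y_0p')-\frac2\eps\big(m_1+h_1(p)\big)P'-\frac{h_1(p)}{\eps K}P'^2+\frac{Kh_1(p)}\eps\big(m_1a_1(p)-1\big).
\end{equation}
By \eqref{eq:ah}, and with $M_1$ evaluated at $(\xi,K\xi+Q)$, this reads
$$P''=K\partial_\vartheta M_1+Q\,\partial_\xi\partial_\vartheta M_1+D_GP-y_0-(b_1-2\partial_\vartheta M_1)P'+o(1).$$
The remainder tends to zero with its derivatives in the unknowns and parameters, up to any fixed order, uniformly in $\xi$ and on bounded sets. The equation for $Q$ is symmetric, with $M_2$ evaluated at $(\xi,K\xi+P)$. The substitution $P'=S_1+M_1$, $Q'=S_2+M_2$ removes the large term:
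\begin{align*}
S_1'={}&D_GP-y_0-(b_1-2\partial_\vartheta M_1)(S_1+M_1)-\partial_\vartheta M_1\,(S_2+M_2)\\
&+Q\,\partial_\xi\partial_\vartheta M_1-\partial_\xi M_1+o(1).
\end{align*}
We now have an ordinary differential equation in the finite-dimensional space $\cR^4$, whose right-hand side is periodic in $K\xi$ up to $o(1)$. By first-order averaging \cite{SVM}, its solutions converge on $[0,5]$ to those of the averaged equation, and so do their derivatives in the data and parameters. By \eqref{eq:mean}, the averaged equation is
\begin{equation}\label{eq:avg}
D_GP-y_0=P''+b_1P'+g(\xi,Q-P),\qquad D_GQ-y_0=Q''+b_2Q'-g(\xi,Q-P).
\end{equation}

\emph{Step 3: matching.} On the two half-lines outside $[0,5]$, system \eqref{eq:jet} splits into Fisher-KPP equations. Consider $u$ on $\xi\le0$. Multiplication by $e^{\xi/(\eps a_-)}$ turns the linearization at $U$, divided by $\eps^2$, into
\begin{equation}\label{eq:schr}
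a_-\partial_\xi^2-\eps^{-2}\big(1/a_--1+2U\big).
\end{equation}
Its Dirichlet spectrum lies below $-1+O(\eps)$. In $\cH^0$, the essential spectrum of the scaled linearization on either half-line also lies in $\{\Re\lambda\le-1+O(\eps)\}$. So the Dirichlet problems are uniquely solvable in $\cH^2$ for $\Re\lambda>-\frac12$.

Write the decaying solution of the eigenvalue equation on $\xi\le0$ as $U'P$, and set $r_-(\lambda):=P'(0)/P(0)$. This function is analytic and $r_-(0)=0$. As $\theta\to0$, $U\to0$ boundedly and locally uniformly, so the Weyl function of \eqref{eq:schr} tends to the one with $U=0$. With \eqref{eq:ah} we obtain $r_-(\lambda)\to\sqrt{1+\lambda}-1$, locally uniformly. The corresponding function $r_+$ at $\xi=5$ has the opposite limit.

For small $G$, the spectrum of $D_G$ lies in $\{|\lambda|<\frac14\}$. Given $P(0)\in\cR$, we can then solve the equation for $u$ on $\xi\le0$ degree by degree, starting from a translate of $U$. The equation for $K(u-U)$ is smooth in $1/K$ and linear at $1/K=0$. Hence $P'(0)$ is a smooth function of $(P(0),G,1/K)$. At $1/K=0$ it is obtained by applying $r_-(\lambda)/\lambda$, with $\lambda=D_G$, to $D_GP(0)-y_0$. The other boundary values are treated in the same way. The limiting boundary conditions for $\bP=(P,Q)$ are thus
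\begin{equation}\label{eq:bc}
\bP'=\pm\big(1+\sqrt{1+D_G}\big)^{-1}(D_G\bP-y_0\one),
\end{equation}
with the sign $+$ at $\xi=0$ and $-$ at $\xi=5$. They say that a solution of \eqref{eq:avg} extends to $\R$ with values in the domain of $\cL$.

Shoot from $\xi=0$ with the left boundary condition, and let $\mathcal M_\eps(\bP(0),\pi,G)\in\cR^2$ be the defect in the right one. Near $(\bP_*(0),0,0)$, this map converges in $C^1$ to the map $\mathcal M_0$ associated with \eqref{eq:avg} and \eqref{eq:bc}. By \eqref{eq:chain}, $\mathcal M_0$ vanishes at this point. Its derivative in $(\bP(0),\pi)$ is onto by Lemma~\ref{lem:span}, since a boundary defect can be traded for a forcing supported in $[0,5]$. For small $\eps$, the implicit function theorem gives zeros of $\mathcal M_\eps$ depending smoothly on $G$. At $G=0$ they tend to $(\bP_*(0),0)$ as $\eps\to0$. This proves (b).

\emph{Step 4: the spectrum.} Let $G=0$, and let $\eps^2\lambda$ be an eigenvalue of $\mathbf L$ with $\Re\lambda\ge-\gamma_0$. We first bound $\lambda$ uniformly in $\eps$. Linearize \eqref{eq:exact} at the front, whose phases $(P^0,Q^0)$ are bounded in $C^1$. On $[0,5]$,
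$$P''=\lambda m_1P+B_1'Q+O(|P|+|Q|+|P'|),\qquad B_1(\xi):=\partial_\vartheta M_1(\xi,K\xi+Q^0),$$
where $B_1$ is bounded and vanishes at both ends. Integrating \eqref{eq:schr} by parts on the half-line gives $P'(0)=(A_1+A_2\lambda+O(1))P(0)$, with $A_1,A_2\ge0$ depending on $\lambda$. The same holds for $-P'(5)$, and for $Q$.

Multiply the two equations by $\overline P$ and $\overline Q$, integrate by parts, multiply by $e^{-\frac i2\arg\lambda}$ and take real parts. For $|\lambda|\ge1$ we get, in $L^2(0,5)$,
$$\|\bP'\|^2+|\lambda|\,\|\bP\|^2\le C\|\bP\|\,(\|\bP\|+\|\bP'\|).$$
So $\lambda$ is bounded.

The eigenvalues are the zeros, with multiplicity, of the Evans function obtained by shooting across $[0,5]$; see \cite{KP}. Steps 2 and 3, applied to the linearized equation, show that it converges locally uniformly on $\{\Re\lambda>-\frac12\}$ to the Evans function of $\cL$. By Hurwitz's theorem there are exactly $N+1$ eigenvalues with $\Re\lambda\ge-\gamma_0$. Finally, the terms of degree one in \eqref{eq:jet} extend $\bU_0'$ to a Jordan chain of length $N+1$. This proves (c).
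\end{proof}

\subsection{The law of motion}

We now fix $\eps$ and $K$. Choose a functional $\ell$, given by a smooth compactly supported test function, with $\ell(\partial_x\bU_0)\neq0$. Solutions near the translates of $\bU_G$ can be written as
$$(u,v)(t,X(t)+x)=\bU_G(x)+\bw(t,x),\qquad\ell(\bw)=0 .$$
Then $\dot X$ is a smooth function of $(\bw,G)\in\cH^1\times\fm$. The perturbation $\bw$ solves an autonomous quasilinear parabolic equation, whose right-hand side is smooth from $\cH^2\times\fm$ to $\cH^0$ and vanishes at $\bw=0$. Its linear part at $G=0$ is sectorial. It has a nilpotent center part of dimension $N$, with projection $\Pi_c$, and a spectral gap.

The center manifold theorem with parameters \cite[Chapter~2]{HI} therefore applies. It gives a locally invariant graph $\{\bw_c+\Upsilon(\bw_c,G)\}$ over a neighborhood of $0$ in the center space, of any prescribed finite smoothness in $(\bw_c,G)$. For small $G$, its Taylor expansion to order $R$ is the unique formal solution of the invariance equation.

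We already know this solution. It is $\bW_G(\cdot+\phi(y))-\bU_G$, where $\phi\in\fm$ is determined by the condition $\ell(\bw)=0$. So there are coordinates $y$ on the manifold in which, with $\tau=\eps^2t$,
\begin{equation}\label{eq:reduced}
\begin{aligned}
\frac{dy}{d\tau}&=(y_1,\dots,y_{N-1},G(y))+O(|y|^{R+1}),\\
\dot X&=2+\frac\eps Ky_0+\eps^2D_G\phi+O(|y|^{R+1}).
\end{aligned}
\end{equation}
The remainders are smooth in $(y,G)$ on a fixed neighborhood of the origin.

\begin{proof}[Proof of Theorem~\ref{thm:univ}(i)]
Adding a constant to $s$ only changes $c_0$, by $O(\eta)$. So we may assume that $0\notin\overline B$ and, by approximation, that $F$ is a polynomial with $F(0)=0$. Let $R\ge1$ bound its degree, and perform the construction above with
$$N:=R(Rn+1).$$
For small $h>0$, consider the equation
\begin{equation}\label{eq:filter}
(1+h\partial)^{N-n}s^{(n)}=F(s,\dots,s^{(n-1)}).
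\end{equation}
This is a slow-fast system. Its fast variables $(1+h\partial)^is^{(n)}$, $0\le i<N-n$, all relax to $F$. By Fenichel's theorem \cite{Fen}, it has an attracting, locally invariant graph over a neighborhood of $\overline B$. On this graph the vector field tends to that of $s^{(n)}=F$ in $C^{r+n}$ as $h\to0$. A neighborhood of the graph is foliated by stable fibers, and these objects persist under perturbations which are small in a high enough $C^l$ norm. Fix $h$, and write \eqref{eq:filter} as $s^{(N)}=\widehat F(s,\dots,s^{(N-1)})$. Here $\widehat F$ is a multiple of $F$ plus a linear form.

For small $\varsigma>0$, set
$$y_i=\eta_0\varsigma^iz_i,\qquad G(y):=\eta_0\varsigma^N\widehat F(z_0,\dots,z_{N-1}),\qquad\eta_0:=\varsigma^{(N+1)/R}.$$
The linear coefficients of $G$ are $O(\varsigma)$. Its nonlinear monomials involve only $y_0,\dots,y_{n-1}$, so their coefficients are $O(\eta_0^{1-R}\varsigma^{N-Rn})=O(\varsigma^{1/R})$. Hence $G\to0$, and Proposition~\ref{prop:jets} applies to it.

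In the time variable $\varsigma\tau$, the first equation of \eqref{eq:reduced} becomes \eqref{eq:filter}, with an error $O(\eta_0^R\varsigma^{-N})=O(\varsigma)$ in $C^l$ on bounded sets. The second becomes $\dot X=2+\eta(z_0+O(\varsigma))$, where $\eta:=\eps\eta_0/K$. For small $\varsigma$ we thus obtain an $n$-dimensional locally invariant manifold of profiles. On it, take as coordinates the function $s:=(\dot X-2)/\eta$ and its first $n-1$ derivatives along the flow. This change of variables is close to the identity, and it gives \eqref{eq:law} with $\omega=\eps^2\varsigma$. Also $c_0=2+O(\eta)>2\sqrt{a_+}=\sigma$.

If $F$ depends on $\mu$, then $N,R,\eps,K,h,\varsigma$ can be chosen independently of $\mu$, and the estimates hold jointly in $(z,\mu)$.
\end{proof}

\subsection{Compactly supported data}

\begin{proof}[Proof of Theorem~\ref{thm:univ}(ii)]
\emph{Preparation.} The following choices are made before $\varsigma$ is fixed. Let $\gamma>0$ be small compared with the spectral gap, with $\eps^2$, and with the number $\kappa^2$ of Lemma~\ref{lem:gen}(iii). Let
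$$\mathbf r(\bw):=(1-\Pi_c)\bw-\Upsilon(\Pi_c\bw,G).$$
Let $\Psi^t$ be the reduced flow on the center space, with its difference from the nilpotent linear vector field cut off outside a small neighborhood of $0$. In an adapted norm, and for small $G$, the maps $\Psi^{\pm1}$ have Lipschitz constant at most $e^{\gamma/2}$.

Add a forcing $\mathbf e\in L^2(0,1;\cH^0)$ to \eqref{eq:main}. By maximal $L^2$ regularity and the implicit function theorem, $\bw(1)\in\cH^1$ is a smooth function of small $(\bw(0),G,\mathbf e)$. Compare $\bw$ with the unforced solution on the center manifold which has the same initial center component. In an adapted norm and on a small neighborhood, this gives
\begin{equation}\label{eq:step}
\begin{aligned}
\|\mathbf r(\bw(1))\|&\le e^{-2\gamma}\|\mathbf r(\bw(0))\|+C\|\mathbf e\|,\\
|\Pi_c\bw(1)-\Psi^1(\Pi_c\bw(0))|&\le C\big(\|\mathbf r(\bw(0))\|+\|\mathbf e\|\big).
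\end{aligned}
\end{equation}
We also require $|\dot X-2|+\|\bw\|_\infty\le\eps^2/4$ on this neighborhood.

For small $\varsigma$, the stable fibers over $O$ contain a nonempty open subset $O'$ of the center manifold whose forward orbits stay well inside the neighborhood. Each of these orbits converges exponentially to an orbit in $O$. Fix $\bw_c^*\in O'$, and let $\bu^*=(u^*,v^*)$ be the corresponding solution, written in its moving frame.

\emph{Choice of the data.} The tails of $\bu^*$ might leave $[0,1]$. This can only happen where the motilities equal $a_\pm$. Let $\bar u$ be the projection of $u^*$ onto $[0,1]$. On $\{u^*<0\}$, the $L^2$ estimate with weight $e^x$ gives the growth rate $a_++1-\dot X+\|\bw\|_\infty\le-\eps^2/2$. On $\{u^*>1\}$, the unweighted estimate gives the rate $-1$. Since $\bw$ is bounded in $\cH^2$, an integration by parts yields $\|u^*(t)-\bar u(t)\|_{\cH^1}\le Ce^{-\gamma t}$. The same holds for $v^*$.

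So for each large integer $T$ there is a smooth $[0,1]^2$-valued profile $\hat\bu$, equal to $\one$ near $-\infty$ and to $0$ near $+\infty$, within $Ce^{-\gamma T}$ of $\bu^*(T)$ in $\cH^1$. For large $\varrho$, take an admissible datum equal to $\hat\bu(x-3\varrho)$ for $x\ge-2\varrho$. Let $\bu$ be the solution which starts at time $T$ from any admissible datum close enough to this one.

Put $\tilde\bu:=\one-\chi_1(\one-\bu)$, where $\chi_1$ is smooth, equal to $0$ for $x\le-1$ and to $1$ for $x\ge0$. By Lemma~\ref{lem:gen}(iii), we can ensure that $|\one-\bu|\le e^{-\gamma t}$ on $[-2,2]$ for $t\ge T$. By interior estimates, $\tilde\bu$ solves \eqref{eq:main} with a forcing supported in $[-1,0]$, whose $L^2$ norm during $[j,j+1]$ is $O(e^{-\gamma j})$. In the moving frame the weight is bounded on this support, since $X(t)\ge0$.

\emph{Shadowing.} Let $\bw$ be the perturbation associated with $\tilde\bu$, and put $\mathbf z_j:=\Psi^{-j}(\Pi_c\bw(j))$ for $j\ge T$. As long as \eqref{eq:step} applies, we have, with $C$ independent of $T$,
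$$\|\mathbf r(\bw(j))\|\le Ce^{-\gamma j},\qquad|\mathbf z_T-\bw_c^*|\le Ce^{-\gamma T/2},\qquad|\mathbf z_{j+1}-\mathbf z_j|\le Ce^{-\gamma j/2}.$$
For large $T$, the points $\mathbf z_j$ therefore stay in a compact subset of $O'$. Then $\Pi_c\bw(j)=\Psi^j(\mathbf z_j)$ stays in the neighborhood, and by induction the estimates hold for all $j$. So $\mathbf z_j\to\mathbf z\in O'$.

Summing the errors in \eqref{eq:step} from time $j$ onward gives $|\Pi_c\bw(j)-\Psi^j(\mathbf z)|\le Ce^{-\gamma j}$. Thus $\bw$ converges exponentially to an orbit from $O'$, and hence to an orbit in $O$. The difference of the velocities is integrable, so the difference of the positions has a limit. As $\tilde\bu=\bu$ for $x\ge0$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nospeed}}

We realize an attracting heteroclinic cycle, which is Bowen's classical example of a flow without time averages; see \cite{Tak}. For small $\nu>0$, consider the family
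$$s''=s^3-s+\nu\big(\mu_2+(\mu_1-s^2)s'\big).$$
For $\nu=0$, the saddles $s=\pm1$ are joined by the two orbits $s'=\pm(1-s^2)/\sqrt2$. The Melnikov integrals along them are
$$\pm2\mu_2+\frac{4}{3\sqrt2}\Big(\mu_1-\frac15\Big).$$
Fix $\nu$ small. The two splitting functions then have a nondegenerate common zero near $\mu=(\frac15,0)$, and there the divergence is negative at both saddles. These properties persist under $C^3$-small perturbations of the family.

Apply Theorem~\ref{thm:univ} with $n=2$, $r=3$, a large ball $B$ and a small $\delta$. For a suitable $\mu$, the equation $s''=\widetilde F(s,s')$ has a cycle joining two saddles $s_-<s_+$, and at both of them contraction is stronger than expansion. The cycle therefore attracts an open, forward invariant, interior neighborhood $O$.

Along an orbit in $O$, the successive passage times near the saddles grow geometrically, while the transitions take bounded times. Each passage thus lasts at least a fixed fraction of the time elapsed. If $t^{-1}\int_0^ts$ had a limit, this limit would equal both $s_-$ and $s_+$. Hence $X(t)/t$ has no limit. For the data of Theorem~\ref{thm:univ}(ii),
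$$\underline c(u)=\underline c(v)=\liminf_{t\to\infty}\frac{X(t)}t<\limsup_{t\to\infty}\frac{X(t)}t=\overline c(u)=\overline c(v),$$
which proves Theorem~\ref{thm:nospeed}.

\begin{thebibliography}{99}
\small
\bibitem{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30 (1978).
\bibitem{AHS} M. Avery, M. Holzer and A. Scheel. Selection mechanisms in front invasion. arXiv:2512.07764.
\bibitem{AS} M. Avery and A. Scheel. Universal selection of pulled fronts. \emph{Comm. Amer. Math. Soc.} 2 (2022).
\bibitem{CHIR} M. Chirilus-Bruckner, P. van Heijster, H. Ikeda and J.~D.~M. Rademacher. Unfolding symmetric Bogdanov-Takens bifurcations for front dynamics in a reaction-diffusion system. \emph{J. Nonlinear Sci.} 29 (2019).
\bibitem{CHR} M. Chirilus-Bruckner, P. van Heijster and J.~D.~M. Rademacher. Chaotic motion and singularity structures of front solutions in multi-component FitzHugh-Nagumo-type systems. Preprint (2024).
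\bibitem{FGH} G. Faye, T. Giletti and M. Holzer. Asymptotic spreading for Fisher-KPP reaction-diffusion equations with heterogeneous shifting diffusivity. arXiv:2103.15466.
\bibitem{Fen} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31 (1979).
\bibitem{FP} B. Fiedler and P. Pol\'a\v{c}ik. Complicated dynamics of scalar reaction diffusion equations with a nonlocal term. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990).
\bibitem{GGN} J. Garnier, T. Giletti and G. Nadin. Maximal and minimal spreading speeds for reaction diffusion equations in nonperiodic slowly varying media. \emph{J. Dynam. Differential Equations} 24 (2012).
\bibitem{GIM} T. Giletti, H. Izuhara and H. Monobe. Traveling waves of a reaction-diffusion system with partially coupled diffusion. arXiv:2607.19052.
\bibitem{GL} L. Girardin and K.-Y. Lam. Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems. \emph{Proc. Lond. Math. Soc.} 119 (2019).
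\bibitem{HN} F. Hamel and G. Nadin. Spreading properties and complex dynamics for monostable reaction-diffusion equations. \emph{Comm. Partial Differential Equations} 37 (2012).
\bibitem{HI} M. Haragus and G. Iooss. \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}. Springer, 2011.
\bibitem{Hol} O. H\"older. \"Uber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen. \emph{Math. Ann.} 28 (1887).
\bibitem{HS} M. Holzer and A. Scheel. Accelerated fronts in a two-stage invasion process. \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{KP} T. Kapitula and K. Promislow. \emph{Spectral and Dynamical Stability of Nonlinear Waves}. Springer, 2013.
\bibitem{LWY} K.-Y. Lam, C.-H. Wu and X. Yu. Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects. arXiv:2607.29001.
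\bibitem{LY} K.-Y. Lam and X. Yu. Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments. arXiv:2101.06698.
\bibitem{Pol} P. Pol\'a\v{c}ik. Complicated dynamics in scalar semilinear parabolic equations in higher space dimension. \emph{J. Differential Equations} 89 (1991).
\bibitem{SVM} J.~A. Sanders, F. Verhulst and J. Murdock. \emph{Averaging Methods in Nonlinear Dynamical Systems}. Second edition, Springer, 2007.
\bibitem{Tak} F. Takens. Heteroclinic attractors: time averages and moduli of topological conjugacy. \emph{Bol. Soc. Brasil. Mat.} 25 (1994).
\bibitem{VV} S. Vakulenko and V. Volpert. New effects in propagation of waves for reaction-diffusion systems. \emph{Asymptot. Anal.} 38 (2004).
\end{thebibliography}

\end{document}
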